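\documentclass[10pt]{article}
\usepackage{amssymb,mathtools,amsthm,indentfirst}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newcommand*{\head}[1]{\subsubsection*{\mathversion{bold}#1}}
\newcommand*{\subhead}[1]{\addvspace\medskipamount
  \noindent{\mathversion{bold}\bfseries\itshape #1\/}}
\newenvironment*{claim}[1]
  {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}
  {\end{trivlist}}

\begin{document}

\title{\large\bfseries Straight homotopy invariants and dimension}
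\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $X$ and $Y$ be CW-complexes. For compact $X$, Podkorytov proved that the straight invariants on $[X,Y]$ are the homomorphic images of one homological invariant. We prove this for finite-dimensional $X$, provided that $Y$ is connected or the group of values is divisible. More generally, $X$ may be any finitistic space. Conversely, if the assertion holds for a connected CW-complex $X$ and for its universal cover, with all connected $Y$, then $X$ is homotopy equivalent to a finite-dimensional complex.
\end{abstract}

\head{\S~1. Introduction}

Straight invariants, introduced by Podkorytov \cite{P1}, are a version of homotopy invariants of degree at most 1. He described them in homological terms for maps of a compact complex. We remove the compactness hypothesis and examine how much of it has to remain.

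\subhead{Straight invariants.}
For a set $Y$, let $\fr Y$ be the free abelian group on $Y$, with the $\ell_1$-norm. Let $L(X,Y)$ be the group of bounded functions $X\to\fr Y$. A map $a\colon X\to Y$, regarded as such a function, is denoted $\fr a$. Given spaces $X$, $Y$ and an abelian group $M$, a function $f\colon[X,Y]\to M$ is a \emph{straight invariant} if some homomorphism $L(X,Y)\to M$ takes $\fr a$ to $f([a])$ for every continuous $a$.

\subhead{The main invariant.}
A \emph{valid} space is one of the homotopy type of a CW-complex. Let $Y$ be valid. Choose a simplicial set $V$ with $|V|\simeq Y$ and put $T=|\fr V|$. The inclusion $V\to\fr V$ induces the \emph{main invariant}
$$h\colon[X,Y]\to[X,T].$$
If $X$ is valid, $[X,T]$ is the group of chain homotopy classes of morphisms between the singular complexes of $X$ and $Y$, and $h([a])$ is the class of the morphism induced by $a$ \cite[Lemma~4.1]{P1}. The space $T$ is a weak product of the Eilenberg--MacLane spaces $K(H_iY,i)$. So for a finite-dimensional paracompact $X$ the target of $h$ is the \v Cech group $\prod_i\check H^i(X;H_iY)$.

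We study the following assertion about a triple $(X,Y,M)$.
\begin{itemize}
\item[(U)] \emph{An invariant $f\colon[X,Y]\to M$ is straight exactly when $f=d\circ h$ for some homomorphism $d\colon[X,T]\to M$.}
\end{itemize}
It depends only on $M$ and the homotopy types of $X$ and $Y$. By \cite[Theorem~1.1]{P1}, it holds when $X$ has the homotopy type of a compact CW-complex. It fails for $X=Y=\mathbb RP^\infty$, $M=\Q$, and for an infinite discrete $X$, a two-point $Y$ and a certain non-divisible $M$ \cite[\S\S~13, 14]{P1}. In \cite[\S~14]{P1} it is suggested that finite-dimensionality may suffice if $M$ is divisible and/or $Y$ is connected or simply connected.\footnote{The condition is printed there for $Y$, but the context shows that $X$ is meant. The literal reading is false, see \S~14 below.} The later papers \cite{P3,P4} on related questions keep $X$ compact.

\subhead{The main results.}
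We call a space \emph{finitistic} if it is a paracompact Hausdorff $k$-space and each of its open covers has an open refinement of finite order. Finite-dimensional CW-complexes, finite-dimensional metrizable spaces and all compact Hausdorff spaces are finitistic.

\begin{claim}{1.1. Theorem.}
Let $X$ be finitistic and $Y$ be valid. Then \textup{(U)} holds in each of the following cases:
\textup{(a)} $Y$ is connected;
\textup{(b)} $M$ is divisible;
\textup{(c)} $X$ is compact.
\end{claim}

Cases (a) and (b) confirm Podkorytov's suggestion in its strongest form. Case (c) contains his theorem. Note that $X$ need not be valid. The Warsaw circle of \cite[\S~13]{P1} is no longer an exception, because $[X,T]$ replaces the group formed from singular chains.

We say that $X$ has \emph{bounded homology} if $H_iX=0$ for all large $i$.

\begin{claim}{1.2. Theorem.}
Let $X$ and $Y$ be valid. If $X$ has bounded homology and $Y$ is simply connected, then \textup{(U)} holds for every $M$.
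\end{claim}

Both theorems follow from Propositions 3.1, 10.1 and 10.2.

For the converse, recall that $X$ has \emph{finite category} if it is covered by finitely many open sets, each contractible in $X$.

\begin{claim}{1.3. Theorem.}
Let $X$ be a connected CW-complex such that \textup{(U)} holds for $M=\Q/\Z$ and all connected valid $Y$. Then $X$ has finite category and bounded homology.
\end{claim}

This is proved in \S\S~11, 12. The next statement, proved in \S~13, shows that finite-dimensionality is the weakest sufficient hypothesis on a connected CW-complex that is inherited by covering spaces. For a simply connected $X$, it is necessary and sufficient.

\begin{claim}{1.4. Corollary.}
For a connected CW-complex $X$, the following conditions are equivalent:
\begin{itemize}
\item[\textup{(i)}] $X$ is homotopy equivalent to a finite-dimensional CW-complex;
\item[\textup{(ii)}] \textup{(U)} holds for $X$ and for its universal cover, with all connected valid $Y$ and all $M$;
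\item[\textup{(iii)}] the same holds with $M=\Q/\Z$.
\end{itemize}
\end{claim}

The universal cover cannot be omitted here (\S~14). We leave open whether the converse of Theorem~1.3 holds for non-simply-connected $X$.

\subhead{Sources of the method.}
The proof in \cite{P1} is a finite inclusion--exclusion over the simplices of $X$, applied to lifts to a contractible space. We keep the idea of such lifts. The difficulty is that the number of terms has to stay bounded on a non-compact $X$, and we control it by working with sheaves on the Stone--\v Cech compactification $\beta X$. The model for \S~6 is the comparison of the cohomology of $X$ and $\beta X$ by Calder and Siegel \cite{C,CS}. The trick in \S~11 is of the kind used to construct acyclic groups \cite{Ma,BDH}. Neutral equivalences (\S~12) are taken from \cite[\S~8]{P2}, and Lemma~12.1 adapts an argument of \cite[\S~7]{P3}.

\head{\S~2. Notation}

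\subhead{Simplicial sets.}
The functor $\fr{?}$ is applied degreewise, and $\fr V_0$ is the kernel of $\fr V\to\fr{\pi_0V}$. Sets are regarded as constant simplicial sets. Products of spaces are formed among $k$-spaces. Geometric realization then preserves finite limits and takes Kan fibrations to Hurewicz fibrations \cite[Ch.~4]{FP}.

We assume $X\ne\varnothing$ and $Y=|V|$. This is harmless, since composition with continuous maps on either side preserves straightness \cite[Lemma~3.1]{P1}. Put $T_0=|\fr V_0|$. If $V$ is connected, a base vertex $*$ gives decompositions $T=\Z\times T_0$ and $h=(1,h_0)$. Constant maps to the base vertex are also denoted $*$.

\subhead{The invariant $\lambda$.}
Let $N(X,Y)\subseteq L(X,Y)$ be generated by the differences $\fr a-\fr b$ with $a\simeq b$. These subgroups are preserved by composition with continuous maps. Put
$$\Lambda(X,Y)=L(X,Y)/N(X,Y),$$
and let $\lambda\colon[X,Y]\to\Lambda(X,Y)$ send $[a]$ to the class of $\fr a$. By definition, the straight invariants are the composites of $\lambda$ with homomorphisms. We often write $h(a)$ and $\lambda(a)$ for $h([a])$ and $\lambda([a])$.

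\head{\S~3. Sufficiency}

\begin{claim}{3.1. Proposition.}
If $X$ is a Hausdorff $k$-space, then $h$ is straight. Hence so is $d\circ h$ for any homomorphism $d$.
\end{claim}

\begin{proof}
We use \cite[Corollary~6.8]{P1}. It states that the identity of $[X,T]$ is straight whenever $T$ is a Hausdorff space with an abelian group structure such that pointwise addition makes groups of $[X,T]$ and of $C(D,T)$, for all closed $D\subseteq X$. This applies because $T$ is a group among $k$-spaces and $D$ and $X\times[0,1]$ are $k$-spaces. It remains to compose with $Y\to T$.
\end{proof}

\head{\S~4. Sheaves on $\beta X$}

In \S\S~4--8, $X$ is a paracompact Hausdorff $k$-space of covering dimension at most $n$. Sheaves live on $\beta X$. We write $H^i$ for their cohomology and $\Gamma=H^0$. Since $\dim\beta X=\dim X$ \cite[\S~7.1]{E}, we have $H^i=0$ for $i>n$ \cite[II.5.12]{G}. The \emph{trace} of an open set $O\subseteq\beta X$ is $O\cap X$.

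\begin{claim}{4.1. Lemma.}
Suppose that the trace of a neighbourhood $O$ of $p\in\beta X$ is covered by finitely many open sets $U_i\subseteq X$. Then one of them contains the trace of a neighbourhood of $p$.
\end{claim}

\begin{proof}
Take a closed neighbourhood $Z\subseteq O$ of $p$. Choose a partition of unity on $X$ subordinate to the cover formed by the $U_i$ and $X\setminus Z$, and extend it to $\beta X$. The function belonging to $X\setminus Z$ vanishes at $p$. So one of the others is positive near $p$.
\end{proof}

For a space $E$, let $\cM E$ be the sheaf $O\mapsto C(O\cap X,E)$. For a simplicial set $V$, put $\cM V=\cM|V|$. Traces are $k$-spaces, so $\cM$ preserves finite limits of simplicial sets.

\begin{claim}{4.2. Lemma.}
A surjective Kan fibration $W\to V$ induces surjections on the stalks of $\cM W\to\cM V$. Consequently, $\cM$ is exact on simplicial abelian groups.
\end{claim}

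\begin{proof}
Since $|V|$ is locally contractible, $|W|\to|V|$ has local sections. Let $a\colon O\cap X\to|V|$ represent a germ at $p$, and let $Z\subseteq O$ be a closed neighbourhood of $p$. Cover $X$ by $X\setminus Z$ and by open subsets of $O\cap X$ on which $a$ lifts. As $\dim X\le n$, this cover has a refinement consisting of $n+1$ families of pairwise disjoint open sets. (Map $X$ to an $n$-dimensional nerve and use the stars of its barycentric subdivision.)

By Lemma~4.1, the union of one family contains the trace of a neighbourhood $O'\subseteq Z$ of $p$. The map $a$ lifts on each member of this family that meets $O'$, hence on $O'\cap X$. The last assertion follows because surjective simplicial homomorphisms are Kan fibrations.
\end{proof}

\subhead{The superposition.}
Let $\cF V$ be the free abelian sheaf on $\cM V$. Its stalks are freely generated by the symbols $\fr a$, where $a$ runs over the corresponding stalk of $\cM V$. Put $\cC V=\cM\fr V$. The inclusion $V\to\fr V$ gives a natural homomorphism
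$$\eps_V\colon\cF V\to\cC V,$$
the \emph{superposition} (cf.\ \cite[\S~8]{P1}). Let $\eps_V^0\colon\cF^0V\to\cC^0V$ be its restriction to the kernels of the homomorphisms induced by $V\to\pi_0V$. Thus $\cC^0V=\cM\fr V_0$.

\subhead{The groups $R^i$.}
For a homomorphism $\eps\colon\cF\to\cC$ of abelian sheaves, let $R^i(\eps)$ be the hypercohomology of the complex $\cF\to\cC$ placed in degrees $-1$, $0$. It fits into the exact sequence
$$H^i\cF\to H^i\cC\to R^i(\eps)\xrightarrow{\partial}H^{i+1}\cF\to H^{i+1}\cC.$$
Hence $R^i=0$ for $i>n$. A short exact sequence of such complexes gives a long exact sequence of the groups $R^i$.

\head{\S~5. Dampings}

Let $\mathcal I$ be the sheaf of continuous $[0,1]$-valued functions on $\beta X$. A \emph{damping} of an abelian sheaf $\mathcal A$ is a morphism of sheaves of sets $\mathcal I\times\mathcal A\to\mathcal A$, $(\phi,s)\mapsto\phi\cdot s$, such that $1\cdot s=s$ and $0\cdot s=0$. It need not be additive.

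\begin{claim}{5.1. Lemma.}
A sheaf $\mathcal A$ with a damping is soft, hence acyclic. Given an open cover of $\beta X$, any $s\in\Gamma\mathcal A$ is a finite sum of sections $\pm\phi\cdot s$, with each $\phi$ supported in a member of the cover.
\end{claim}

\begin{proof}
A section $s$ over a closed set extends to a neighbourhood $O$ of that set. Take $\phi$ supported in $O$ and equal to 1 near the set, and extend $\phi\cdot s$ by zero. This proves softness.

Now choose $\phi_1,\dots,\phi_k$, supported in members of the cover, such that near each point some $\phi_j$ equals 1. Put $\phi_J=\prod_{j\in J}\phi_j$. Then
$$\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}\,\phi_J\cdot s=0,$$
because the terms $J$ and $J\cup\{j\}$, $j\notin J$, cancel where $\phi_j=1$. The term $J=\varnothing$ is $s$.
\end{proof}

\begin{claim}{5.2. Lemma.}
Let $W$ be a simplicial set with contractible components. Then $\cF^0W$ and $\cC^0W$ are acyclic. If $W$ is connected, with base vertex $w_*$, then $\Gamma\cF^0W$ is generated by the sections $\fr b-\fr{w_*}$, $b\in C(X,|W|)$.
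\end{claim}

\begin{proof}
Let $H\colon|W|\times[0,1]\to|W|$ be a homotopy such that $H(?,1)=\id$ and $H(?,0)$ sends each component to its base vertex. The rule $\phi\cdot\fr a=\fr{H(a,\phi)}$, extended additively, restricts to a damping of $\cF^0W$. Similarly, a contraction of $|\fr W_0|$ to $0$ gives a damping of $\cC^0W$.

Let $W$ be connected and $s\in\Gamma\cF^0W$. Cover $\beta X$ by open sets $O$ on which $s=\sum_in_i\fr{a_i}$, where $a_i\in C(O\cap X,|W|)$ and $\sum_in_i=0$. If $\supp\phi\subseteq O$, then $H(a_i,\phi)$ extends by $w_*$ to a map $b_i\colon X\to|W|$, and $\phi\cdot s=\sum_in_i(\fr{b_i}-\fr{w_*})$. Apply Lemma~5.1.
\end{proof}

\head{\S~6. The superposition for a discrete set}

Let $S$ be a set. Sections of $\cC S$ are locally constant $\fr S$-valued functions on traces.

\begin{claim}{6.1. Lemma.}
The homomorphism $\eps_S$ is injective, and its image consists of the germs of bounded functions.
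\end{claim}

\begin{proof}
By Lemma~4.1, two distinct germs in $\cM S$ differ at every point of a suitable trace. This gives injectivity. Germs in the image are clearly bounded.

Conversely, let $z$ be bounded and locally constant. By Lemma~4.1, we may assume that the sum of the positive coefficients of $z(x)$ does not depend on $x$, and likewise for the negative ones. Order $S$ linearly and list the positive and the negative terms of $z(x)$ in this order, with multiplicities. This writes $z$ as a finite signed sum of locally constant $S$-valued functions.
\end{proof}

Let $\cQ$ be the cokernel of $\eps_S$. Then $R^i(\eps_S)=H^i\cQ$.

\subhead{The tree $\Theta$.}
Let $\Theta$ be the Cayley tree of the free group on $S$. Its edges have length 1 and are directed from $g$ to $gs$, with label $s\in S$. Let $\alpha\colon\Theta\to\mathbb R\otimes\fr S$ be abelianization on the vertices, extended linearly along the edges.

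Cover $\Theta$ by the open $\frac13$-neighbourhood $A$ of the vertex set and the complement $E$ of that set. Let $z_A\colon A\to\fr S$ be the value of $\alpha$ at the nearest vertex. Let $z_E\colon E\to\fr S$ be its value at the initial vertex of the edge. Both functions are locally constant and differ from $\alpha$ by at most 1.

By Lemma~4.1, any germ $\tau$ in $\cM\Theta$ takes values in $A$ or in $E$. So $\alpha\circ\tau$ is at bounded distance from a locally constant $\fr S$-valued function. By Lemma~6.1, this function has a well-defined class $q(\tau)$ in $\cQ$. We obtain a morphism of sheaves of sets $q\colon\cM\Theta\to\cQ$.

\begin{claim}{6.2. Lemma.}
The sheaf $\cQ$ is acyclic, and $\Gamma\cQ$ is generated by the sections $q(\tau)$, $\tau\in C(X,\Theta)$.
\end{claim}

\begin{proof}
Order $S$ linearly. For $z=\sum_sz_ss\in\fr S$, form the word $\prod_ss^{z_s}$ in increasing order. Let $\gamma(z,?)\colon[0,1]\to\Theta$ be the geodesic of constant speed from the unit vertex to this word. Then
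$$\|\alpha\gamma(z,t)-\alpha\gamma(z',t)\|\le3\|z-z'\|.$$
Indeed, it suffices to treat the case $\|z-z'\|=1$, when one word arises from the other by inserting a letter. Points at equal distance from the unit vertex on the two geodesics then have $\alpha$-images at most 2 apart. The distances travelled by time $t$ differ by at most 1.

Hence $\phi\cdot[z]=q(\gamma(z,\phi))$ depends only on $\phi$ and the class $[z]$ in $\cQ$ of a locally constant function $z$. This is a damping. Suppose that $s\in\Gamma\cQ$ equals $[z]$ on an open set containing $\supp\phi$. Then $\gamma(z,\phi)$ extends by the unit vertex to a map $\tau\colon X\to\Theta$, and $\phi\cdot s=q(\tau)$. Apply Lemma~5.1.
\end{proof}

\head{\S~7. A resolution of the superposition}

Let $V$ be a Kan complex, and let $S$ be a set consisting of one vertex from each component. Let $W\to V$ be the disjoint union of the path fibrations based at these vertices. It is a surjective Kan fibration, and the components of $W$ are contractible. The constant paths give a splitting
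\begin{equation}\label{split}
\eps_W=\eps_S\oplus\eps_W^0.
\end{equation}

Let $W^{(j)}$ be the $(j+1)$-fold fibre power of $W$ over $V$. It is again a Kan complex. For any surjection of sets $P\to P'$, the complex
$$\cdots\to\fr{P\times_{P'}P}\to\fr P\to\fr{P'}\to0,$$
with the alternating sums of projections as differentials, is exact. Apply this to the stalks of $\cM W\to\cM V$, and also to $W\to V$ in each degree. By Lemma~4.2, we get exact sequences
\begin{gather*}
\cdots\to\cF W^{(1)}\to\cF W^{(0)}\to\cF V\to0,\\
\cdots\to\cC W^{(1)}\to\cC W^{(0)}\to\cC V\to0.
\end{gather*}
The superpositions map the first to the second. Let $\eps_j\colon\cF_j\to\cC_j$ be the induced homomorphism between the images of $\cF W^{(j)}$ and $\cC W^{(j)}$ under the differentials. Then $\eps_0=\eps_V$, and there are short exact sequences
\begin{equation}\label{short}
0\to\eps_{j+1}\to\eps_{W^{(j)}}\to\eps_j\to0.
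\end{equation}

\begin{claim}{7.1. Lemma.}
We have $R^i(\eps_j)=0$ for all $i\ge1$ and $j\ge0$.
\end{claim}

\begin{proof}
First note the following. If $R^k(\eps_V)=0$ for all $k\ge i$ and \emph{all} Kan complexes $V$, then $R^i(\eps_j)=0$ for all $j$. Indeed, \eqref{short} then gives injections
$$R^i(\eps_j)\to R^{i+1}(\eps_{j+1})\to R^{i+2}(\eps_{j+2})\to\cdots,$$
and these groups eventually vanish.

So it suffices to prove that $R^i(\eps_V)=0$ for all $V$ and $i\ge1$. We use descending induction on $i$, starting from $i>n$. By the induction hypothesis and the above, $R^{i+1}(\eps_1)=0$. Hence $R^i(\eps_W)\to R^i(\eps_V)$ is surjective. But $R^i(\eps_W)=0$ by \eqref{split} and Lemmas 5.2 and 6.2.
\end{proof}

\begin{claim}{7.2. Lemma.}
The group $R^0(\eps_V)$ is generated by the images of $\Gamma\cC V$ and $R^0(\eps_S)$.
\end{claim}

\begin{proof}
Since $R^1(\eps_1)=0$, the homomorphism $R^0(\eps_W)\to R^0(\eps_V)$ is surjective. Use \eqref{split}. The group $R^0(\eps^0_W)$ is a quotient of $\Gamma\cC^0W$, because $H^1\cF^0W=0$.
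\end{proof}

\head{\S~8. The isomorphism $H^1\cF_1\to H^1\cC_1$}

Now let $V$ be connected, and let $w_*\in W$ be the constant path at $*$.

\begin{claim}{8.1. Lemma.}
The homomorphism $\eps_1$ induces an isomorphism $H^1\cF_1\to H^1\cC_1$.
\end{claim}

\begin{proof}
It is surjective because $R^1(\eps_1)=0$. For injectivity, we show that $\partial\colon R^0(\eps_1)\to H^1\cF_1$ is zero.

The second projection $W^{(1)}\to W$ is a fibration with connected base. So the components of $W^{(1)}$ can be represented by vertices $(w_s,w_*)$, $s\in S$, where now $S=\pi_0W^{(1)}$. Each $w_s$ lies over $*$. Since $R^1(\eps_2)=0$, the homomorphism $R^0(\eps_{W^{(1)}})\to R^0(\eps_1)$ is surjective. Apply Lemma~7.2 to $W^{(1)}$. The classes coming from $\Gamma\cC W^{(1)}$ are killed by $\partial$. By Lemma~6.2, it remains to prove that, for $\tau\in C(X,\Theta)$, the class $\partial q(\tau)\in H^1\cF S$ is killed by the homomorphism
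$$\cF S\to\cF_1=\Ker(\cF W\to\cF V),\qquad\fr\sigma\mapsto\fr{w_\sigma}-\fr{w_*}.$$

For each $s$, choose a path $\ell_s$ in $|W|$ from $w_*$ to $w_s$, constant on $[0,\frac13]$ and on $[\frac23,1]$. Let $\ell\colon E\to|W|$ run along $\ell_s$ on each edge labelled $s$. The projection of $\ell$ to $|V|$ extends to a map $\Theta\to|V|$ equal to $*$ on $A$. As $\Theta$ is contractible, this map has a lift $\rho\colon\Theta\to|W|$.

Let $O_A$ and $O_E$ be the largest open subsets of $\beta X$ whose traces $\tau$ maps into $A$ and $E$, respectively. They cover $\beta X$ by Lemma~4.1. Up to sign, $\partial q(\tau)$ is represented by the \v Cech cocycle $\eps_S^{-1}(z_A\tau-z_E\tau)$ on $O_A\cap O_E$.

By Lemma~4.1, near each point of $O_A\cap O_E$ the values of $\tau$ lie either all in initial thirds or all in final thirds of edges. In the first case the cocycle is $0$. In the second it is $\fr\sigma$, where $\sigma(x)$ is the label of the edge containing $\tau(x)$. In both cases, its image in $\cF_1$ is
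$$\fr{\ell\tau}-\fr{w_*}=\bigl(\fr{\ell\tau}-\fr{\rho\tau}\bigr)-\bigl(\fr{w_*}-\fr{\rho\tau}\bigr).$$
The first bracket is a section of $\cF_1$ over $O_E$, and the second is a section of $\cF_1$ over $O_A$. So the image is a coboundary.
\end{proof}

\head{\S~9. The homomorphism $\delta_0\colon[X,T_0]\to\Lambda(X,Y)$}

Let $V$ be a connected Kan complex. For any paracompact Hausdorff $k$-space $X$, put $D(X)=\Gamma\cF^0V$. We have two homomorphisms
$$L(X,Y)\xleftarrow{\ \ev\ }D(X)\xrightarrow{\ e\ }[X,T_0].$$
Here $e$ is induced by $\eps^0_V$, and $\ev$ evaluates germs at the points of $X$. The resulting function is bounded because $\beta X$ is compact. A map $g\colon X'\to X$ extends to the compactifications and induces a homomorphism $g^*\colon D(X)\to D(X')$, compatible with $e$ and $\ev$. For $a\in C(X,Y)$, the section $\fr a-\fr*$ goes to $h_0(a)$ under $e$ and to the function $\fr a-\fr*$ under $\ev$.

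\begin{claim}{9.1. Claim.}
If $\dim X<\infty$, then $e$ is surjective and $\ev(\Ker e)\subseteq N(X,Y)$.
\end{claim}

\begin{proof}
Consider the exact sequences
$$0\to\cF_1\to\cF^0W\to\cF^0V\to0,\qquad0\to\cC_1\to\cC^0W\to\cC^0V\to0.$$
Their middle terms are acyclic by Lemma~5.2. So $H^1\cF_1$ is the quotient of $D(X)$ by the image of $\Gamma\cF^0W$. Likewise, $H^1\cC_1$ is the quotient of $C(X,T_0)$ by the maps that lift to $|\fr W_0|$. These are exactly the null-homotopic maps, since $|\fr W_0|\to T_0$ is a fibration with contractible total space.

By Lemma~8.1, $e$ is therefore surjective and its kernel is the image of $\Gamma\cF^0W$. By Lemma~5.2, this image is generated by sections $\fr b-\fr*$ with $b\colon X\to Y$ null-homotopic.
\end{proof}

\begin{claim}{9.2. Proposition.}
If $X$ is finitistic, there is a homomorphism $\delta_0\colon[X,T_0]\to\Lambda(X,Y)$ such that $\delta_0(h_0(a))=\lambda(a)-\lambda(*)$ for all $a\in C(X,Y)$.
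\end{claim}

\begin{proof}
For a paracompact $X$ and a CW-complex $K$, the set $[X,K]$ is the direct limit of the sets $[P,K]$, where $P$ runs over the nerves of locally finite open covers of $X$ \cite[Appendix~1]{MS}. In our case, the covers with finite-dimensional nerve are cofinal.

Let $D'\subseteq D(X)$ consist of the sections $g^*v$, where $g$ maps $X$ to a finite-dimensional polyhedron $P$ and $v\in D(P)$. It is a subgroup, as one sees by taking products of polyhedra. By Claim~9.1 and the fact just recalled, $e(D')=[X,T_0]$.

Suppose that $e(g^*v)=0$. Take a locally finite open cover of $X$ refining the preimages under $g$ of the open stars of $P$. Let $P'$ be its nerve, $\kappa\colon X\to P'$ a canonical map, and $r\colon P'\to P$ a refinement projection. Then $r$ maps the carrier of $\kappa(x)$ into the carrier of $g(x)$, so $r\kappa\simeq g$. Passing to a finer cover, we may assume that $P'$ is finite-dimensional and $e(r^*v)=0$.

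Let $P''\subseteq P\times P'$ be the union of the products $\sigma\times\sigma'$ of closed simplices with $r(\sigma')\subseteq\sigma$. It is a finite-dimensional CW-complex containing the image of $(g,\kappa)$. On $P''$, the maps $\pr_1$ and $r\circ\pr_2$ are linearly homotopic, so $e(\pr_1^*v)=0$. By Claim~9.1, $\ev(\pr_1^*v)\in N(P'',Y)$. Composing with $(g,\kappa)$, we get $\ev(g^*v)\in N(X,Y)$.

Thus $\ev|_{D'}$ induces a homomorphism $\delta_0\colon[X,T_0]\to\Lambda(X,Y)$. Every map $a\colon X\to Y$ is homotopic to a map $a'$ that factors through a finite-dimensional polyhedron. Then $\fr{a'}-\fr*\in D'$, which gives the required formula.
\end{proof}

\head{\S~10. Necessity}

\begin{claim}{10.1. Proposition.}
In cases \textup{(a)--(c)} of Theorem~1.1, every straight invariant has the form $d\circ h$.
\end{claim}

\begin{proof}
We may take $V$ to be a Kan complex. Let $Y_s$ be the components of $Y$, with base vertices $y_s$. In cases (a) and (c), we find a homomorphism $\delta\colon[X,T]\to\Lambda(X,Y)$ with $\delta\circ h=\lambda$, which suffices.

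(a) Fix $x_0\in X$. On $[X,T]=C(X,\Z)\oplus[X,T_0]$, put $\delta(k,t)=k(x_0)\lambda(*)+\delta_0(t)$.

(c) By compactness, $[X,T]=\bigoplus_s\bigl(C(X,\Z)\oplus[X,T_{0,s}]\bigr)$, where $T_{0,s}$ is the space $T_0$ for $Y_s$. On the $s$th summand, put $\delta(k,t)=k\fr{y_s}+\delta_{0,s}(t)$, where $\delta_{0,s}$ is given by Proposition~9.2. The function $k\fr{y_s}$ is bounded since $X$ is compact. Given $a$, let $k_s$ be the indicator of $a^{-1}(Y_s)$. Let $a_s$ equal $a$ on this set and $y_s$ elsewhere. Then $\delta(h(a))$ is the class of
$$\sum_s\bigl(k_s\fr{y_s}+\fr{a_s}-\fr{y_s}\bigr)=\fr a.$$

(b) Homomorphisms to a divisible group extend from subgroups. So it suffices to show that a relation $\sum_{i=1}^mn_ih(a_i)=0$ implies that $u=\sum_in_i\fr{a_i}$ lies in $N(X,Y)$. Let $\hat Y=\bigvee_sY_s$, and let $\hat u$ be the image of $u$ in $L(X,\hat Y)$. By case (a) and the naturality of $h$, we have $\hat u\in N(X,\hat Y)$.

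Let $r_i\colon X\times\hat Y\to Y$ be the map for which $r_i(x,?)$ is the retraction of $\hat Y$ onto the component of $Y$ containing $a_i(x)$. It induces a homomorphism $r_{i*}\colon L(X,\hat Y)\to L(X,Y)$ preserving $N$. Let $k_i$ be the indicator of the set of those $x$ for which $a_i(x)$ shares a component with no $a_j(x)$, $j<i$. This set is open and closed, so multiplication by $k_i$ preserves $N(X,Y)$.

The relation, read in $\pi_0T=\fr{\pi_0Y}$, shows that the coefficients of $u(x)$ sum to zero in each component of $Y$. Hence $u=\sum_ik_i\,r_{i*}(\hat u)\in N(X,Y)$.
\end{proof}

We shall use Wall's theorem \cite[Theorem~E]{W} in the following form. A connected CW-complex is homotopy equivalent to a finite-dimensional one if its universal cover has bounded homology and its cohomology with all local coefficients vanishes above some fixed degree.

\begin{claim}{10.2. Proposition.}
Under the hypotheses of Theorem~1.2, every straight invariant has the form $d\circ h$.
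\end{claim}

\begin{proof}
Let $X$ be a CW-complex, and let $X'$ be $X$ with a cone attached along its 1-skeleton. Then $X'$ is simply connected and has bounded homology. By Wall's theorem, we may regard it as a subcomplex and deformation retract of a complex that also has a finite-dimensional deformation retract $X''$. Let $\delta_0'\colon[X',T_0]\to\Lambda(X,Y)$ be obtained from the homomorphism $\delta_0$ for $X''$ by composition with the resulting map $X\to X''$. Then
$$\delta_0'(h_0(b))=\lambda(b|_X)-\lambda(*),\qquad b\in C(X',Y).$$

Since $Y$ and $T_0$ are simply connected, all maps of $X$ to them extend to $X'$. The kernel of the surjection $[X',T_0]\to[X,T_0]$ consists of the classes coming from the 2-dimensional complex $X'/X$. The map $Y\to T_0$ is an isomorphism on $\pi_2$ by the Hurewicz theorem. So each such class is $h_0(b)$ for a map $b$ constant on $X$, and is killed by $\delta_0'$. Therefore $\delta_0'$ descends to $[X,T_0]$, and we conclude as in case (a) above.
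\end{proof}

\head{\S~11. Theorem~1.3: finiteness of category}

Let $X$ satisfy the hypothesis of Theorem~1.3. Homomorphisms to $\Q/\Z$ separate the elements of $\Lambda(X,Y)$. So, for any connected valid $Y$ and any $a\colon X\to Y$,
\begin{equation}\label{test}
h(a)=h(*)\quad\Longrightarrow\quad\fr a-\fr*\in N(X,Y).
\end{equation}

\begin{claim}{11.1. Lemma.}
If $\fr a-\fr*\in N(X,Y)$, then $a$ is null-homotopic on each member of some finite open cover of $X$.
\end{claim}

\begin{proof}
We have $\sum_{i=0}^k\fr{c_i}=\sum_{i=0}^k\fr{b_i}$, where $c_0=a$, $b_0=*$ and $b_i\simeq c_i$ for $i>0$. For a permutation $\sigma$ of $\{0,\dots,k\}$, let $X_\sigma$ be the set where $c_i=b_{\sigma(i)}$ for all $i$. These sets cover $X$.

The diagonal is a subcomplex of $|V\times V|$, so the two projections are homotopic on a neighbourhood of it. Thus $X_\sigma$ has an open neighbourhood on which $c_i\simeq b_{\sigma(i)}$ for all $i$. Following the cycle of $\sigma$ through $0$, we get $a\simeq*$ on this neighbourhood.
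\end{proof}

\begin{claim}{11.2. Proposition.}
$X$ has finite category.
\end{claim}

\begin{proof}
We may assume that $X=|U|$, where $U$ is a simplicial set with one vertex. Let $G$ be the group of all permutations of $\N=\{0,1,\dots\}$, and let $EG$ be a contractible free simplicial $G$-set. Put
$$\tilde Y=|EG\times U^\N|,\qquad Y=\tilde Y/G.$$
Fix a vertex of $EG$. For $J\subseteq\N$, consider the map $U\to U^\N$ whose coordinates are the identity in the places $J$ and constant in the others. It defines a map $a_J\colon X\to Y$. We have $a_J\simeq a_{J'}$ whenever a permutation takes $J$ to $J'$. Put $a=a_{\{0\}}$.

We show that $h(a)=h(*)$. Choose disjoint sets $J_0=\{0\},J_1,J_2,\ldots\subseteq\N$, with $J_i$ infinite for $i>0$. Fix $m$. For $I\subseteq\{0,\dots,m\}$, put $J_I=\bigcup_{i\in I}J_i$. If $I$ contains a positive index, then $J_I$ and its complement are infinite. All such sets $J_I$ give homotopic maps, so
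$$\sum_I(-1)^{|I|}h(a_{J_I})=h(*)-h(a).$$

On the other hand, $a_{J_I}=\mu\circ p_I\circ\Delta$. Here $\Delta\colon X\to X^{m+1}$ is the diagonal, $p_I$ replaces the coordinates outside $I$ by the vertex, and $\mu\colon X^{m+1}\to Y$ repeats the $i$th coordinate in the places $J_i$. On cellular chains, $\sum_I(-1)^{|I|}p_{I*}$ kills every product cell having the vertex as a factor. In particular, it kills all cells of dimension at most $m$. By cellular approximation of $\Delta$, the class $h(*)-h(a)$ vanishes on the $m$-skeleton of $X$. Since $m$ is arbitrary and $[X,T]=\prod_iH^i(X;H_iY)$, this class is zero.

By \eqref{test} and Lemma~11.1, $a$ is null-homotopic on each member $X_j$ of a finite open cover. Lift the null-homotopy to the covering space $\tilde Y$ and project to the coordinate $0$ of $U^\N$. This deforms the inclusion $X_j\to X$ to the constant map.
\end{proof}

\head{\S~12. Theorem~1.3: boundedness of homology}

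\begin{claim}{12.1. Lemma.}
If a CW-complex $X$ has finite category and $Y$ is connected, then $N(X,Y)$ is generated by the elements $\fr b-\fr*$ with $b$ null-homotopic.
\end{claim}

\begin{proof}
Let $U_1,\dots,U_k$ be an open cover by sets contractible in $X$, and let $\phi_j$ be a partition of unity with $\supp\phi_j\subseteq U_j$. Given a homotopy $H\colon X\times[0,1]\to Y$, put $\psi_j=\phi_1+\dots+\phi_j$ and $b_j(x)=H(x,\psi_j(x))$. The maps $b_0$ and $b_k$ are the ends of $H$.

Fix $j$. Cutting off a null-homotopy of $b_{j-1}|_{U_j}$, we get a null-homotopic map $e\colon X\to Y$ equal to $b_{j-1}$ on $\supp\phi_j$. Let $e_t(x)$ be $H(x,\psi_{j-1}(x)+t\phi_j(x))$ for $x\in\supp\phi_j$, and $e(x)$ where $\phi_j(x)=0$. This is a homotopy with $e_0=e$, and
$$\fr{b_j}-\fr{b_{j-1}}=\fr{e_1}-\fr{e_0}.$$
Sum over $j$.
\end{proof}

\begin{claim}{12.2. Proposition.}
A complex $X$ satisfying the hypothesis of Theorem~1.3 has bounded homology.
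\end{claim}

\begin{proof}
Cochains are normalized and have coefficients in $\Q/\Z$. Put
$$K=\prod_{m\ge2}K(\Q/\Z,m+1),$$
a simply connected Kan complex. By the Kan--Thurston theorem \cite{KT}, there is a connected aspherical Kan complex $B$ with a fibration $B\to K$ inducing an isomorphism on homology. The fibre $V\subseteq B$ is acyclic. Put $Y=|V|$ and $\pi=\pi_1B$. Let $\tilde B$ be the universal cover of $B$, and let $\tilde V\subseteq\tilde B$ be the preimage of $V$.

Let $\theta_m$ be the pullback to $B$ of the fundamental $(m+1)$-cocycle of $K$. It vanishes on $V$. Since $\tilde B$ is contractible, the pullback of $\theta_m$ to $\tilde B$ is the coboundary of an $m$-cochain $\eta_m$. The restrictions $\eta_m|_{\tilde V}$ are cocycles transgressing to the fundamental classes. So they define a weak equivalence $\tilde V\to\prod_{m\ge2}K(\Q/\Z,m)$.

For $m\ge2$, choose classes $u_m\in H^m(X;\Q/\Z)=\Hom(H_mX,\Q/\Z)$, non-zero whenever $H_mX\ne0$. There is a map $\tilde a_0\colon X\to|\tilde V|$ with $\tilde a_0^*[\eta_m]=u_m$ for all $m$. Let $a_0\colon X\to Y$ be its projection. As $Y$ is acyclic, $h(a_0)=h(*)$. By \eqref{test}, Proposition~11.2 and Lemma~12.1,
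$$\sum_{i\in I}n_i\fr{a_i}=0,$$
where $I$ is a finite set containing $0$, $n_0=1$, and the maps $a_i$, $i\ne0$, are null-homotopic. Lift the latter to null-homotopic maps $\tilde a_i\colon X\to|\tilde V|$.

Call an equivalence on $I$ \emph{neutral} if the $n_i$ sum to zero over each class. Let $Z\subseteq\tilde B^I$ consist of the simplices $(y_i)$ for which the equivalence ``$y_i\in\pi y_j$'' is neutral. It is a simplicial subset, because neutrality survives coarsening. By the displayed relation, $(\tilde a_i)$ maps $X$ into $|Z|$. The cochain
$$\zeta_m=\sum_{i\in I}n_i\,\pr_i^*\eta_m$$
is a cocycle on $Z$, since $\theta_m$ takes equal values on equivalent coordinates. Its class pulls back to $\sum_in_i\tilde a_i^*[\eta_m]=u_m$. So it suffices to show that $Z$ has no cohomology in degrees $m\ge|I|$.

Call a non-empty simplicial subset of $\tilde B^I$ a \emph{diagonal} if it is defined by equations $y_i=g_{ij}y_j$, where $g_{ij}\in\pi$ and $(i,j)$ runs over a neutral equivalence. Each diagonal is isomorphic to a power of $\tilde B$, hence contractible. The diagonals cover $Z$. As $\pi$ acts freely, every non-empty intersection of diagonals is a diagonal, and passing to a proper subdiagonal strictly coarsens the equivalence. By the nerve theorem, $|Z|$ is homotopy equivalent to the order complex of the poset of diagonals. Its dimension is less than $|I|$.
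\end{proof}

\head{\S~13. Proof of Corollary~1.4}

Theorem~1.1 gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). Let $\tilde X$ be the universal cover and $\pi=\pi_1X$. By Theorem~1.3, $X$ is covered by $c+1$ open sets contractible in $X$, for some $c$. By the same theorem, there is $k$ such that $H_i\tilde X=0$ for $i>k$.

The covering $\tilde X\to X$ is trivial over each of these open sets. A partition of unity therefore gives an equivariant map of $\tilde X$ to the join $E$ of $c+1$ copies of $\pi$, which is a free $c$-dimensional $\pi$-complex. Hence $X$ is a retract of $(\tilde X\times E)/\pi$. This space is a bundle over $E/\pi$ with simply connected fibre $\tilde X$. By the Serre spectral sequence, its cohomology with any local coefficients vanishes above degree $c+k+1$. The same then holds for $X$, and Wall's theorem gives (i). \qed

\head{\S~14. Two examples}

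\subhead{Maps to $S^3$.}
Finite-dimensionality of $Y$ cannot replace the hypotheses on $X$, even if $Y$ is simply connected and $M$ is divisible. Let $Y=S^3$ and $X=\bigvee_pS^{2p}$, where $p$ runs over the odd primes. Let $a\colon X\to Y$ represent an element of order $p$ in $\pi_{2p}S^3$ on each sphere. Since $H^3X=0$, we have $h(a)=h(*)$.

Suppose that (U) holds for $M=\Q/\Z$. Then
$$\fr a+\sum_{i=1}^k\fr{c_i}=\fr*+\sum_{i=1}^k\fr{b_i}$$
for some maps $b_i\simeq c_i$. The two sides define the same map of $X$ to the symmetric power $SP^{k+1}S^3$. Restricting to $S^{2p}$, we see that the inclusion $j\colon S^3\to SP^{k+1}S^3$ kills $[a|_{S^{2p}}]$. But for $p>k+1$, the $p$-local homology of $SP^{k+1}S^3$ is the module of coinvariants of that of $(S^3)^{k+1}$. So $j$ is a $p$-local equivalence of simply connected spaces, a contradiction. \qed

\subhead{An infinite-dimensional space satisfying \textup{(U)}.}
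Let $A$ be a compact acyclic CW-complex with $\pi_1A\ne1$ and base vertex $*$. Put
$$X=(A\times\mathbb CP^\infty)/(\{*\}\times\mathbb CP^\infty).$$
The universal cover $\tilde X$ retracts onto $\tilde A$, and $\tilde X/\tilde A=(\tilde A/F)\wedge\mathbb CP^\infty$, where $F\subseteq\tilde A$ is the fibre over $*$. Since $H_1(\tilde A/F)\ne0$, the homology of $\tilde X$ is unbounded. So $X$ is not homotopy equivalent to a finite-dimensional complex. We show that (U) nevertheless holds for all connected valid $Y$ and all $M$.

By Theorem~1.1 and Lemma~12.1,
$$\fr{\id_A}-\fr*=\sum_in_i(\fr{b_i}-\fr*)$$
for some null-homotopic maps $b_i\colon A\to A$. Attach a whisker to $A$ at $*$. Extend each of the maps involved along the whisker by a path from its value at $*$ to $*$. Let this path depend only on that value, and be constant if the value is $*$. The relation is preserved.

Now compose with a based homotopy inverse of the map collapsing the whisker. We get a relation of the same form between based maps. In it, $\id_A$ is replaced by a map based-homotopic to $\id_A$, and the $b_i$ are null-homotopic, hence based null-homotopic. Multiplying all the maps by the identity of $\mathbb CP^\infty$, we obtain $\fr{\id_X}-\fr*\in N(X,X)$. Thus every straight invariant $[X,Y]\to M$ is constant, and so has the form $d\circ h$. \qed

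\end{document}
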